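\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{\textbf{Finite-time Gerber--Shiu distribution at Parisian ruin with arbitrary implementation delays}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baurdoux, Pardo, P\'erez and Renaud computed the discounted law of the deficit at Parisian ruin between two barriers, for exponential delays. We remove both the discounting and the assumption on the delays. For every spectrally negative L\'evy insurance risk process, every non-degenerate delay law and every horizon, we express the joint law of the ruin time and the deficit as an exact trigonometric series, whose frequencies solve a monotone equation. For fixed, phase-type and related delays we also prove a residue expansion, valid after an explicit time. This threshold is optimal for fixed and for exponential delays, and in general the residues have to be summed in groups.
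\end{abstract}

\section{Introduction and main results}

The Gerber--Shiu function \cite{GS} measures both when an insurer is ruined and how severe the ruin is. Under Parisian ruin, proposed by Dassios and Wu \cite{DW}, a negative surplus is tolerated for a grace period, called the implementation delay. Random delays were introduced by Landriault et al.\ \cite{LRZ}. For exponential delays and a general spectrally negative L\'evy process, Baurdoux et al.\ \cite{BPPR} found the discounted law of the deficit, on the event that Parisian ruin precedes the exit from an interval. Their theorem is recalled in \eqref{BPPR} below.

Later work has widened the class of delays. Fixed delays were treated by Loeffen et al.\ \cite{LPS} and, with a lower barrier, by Czarna and Renaud \cite{CR} and Li and Zhou \cite{LZ}. Mixed delays appear in \cite{LR}, Erlang delays in \cite{FK}, and deficit-dependent delays, for paths of bounded variation, in \cite{NB}. These papers give infinite-horizon probabilities or Laplace transforms in time. The finite-horizon results that we know of concern particular models, such as Brownian motion \cite{DL} and the Cram\'er--Lundberg process \cite{CLPZ}; see also the discussion in \cite{LLL}. For the exit problem without delays, Bertoin \cite{Be} found the leading exponential term, and Chi \cite{Chi} obtained residue series in the stable case.

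Here we determine the joint law of the time of Parisian ruin and the deficit itself. Theorem~\ref{T1} does so for all processes, all non-degenerate delays and all times. Theorem~\ref{T2} gives a second expansion, in decaying exponentials, and Theorem~\ref{T3} shows that its two restrictions are needed. We assume neither the net profit condition nor any regularity of the claim sizes. For non-exponential delays, the surplus killed at ruin is not a Markov process. We therefore work with the transform, which we write as a quotient of two determinants with entire entries.

The remainder of this section introduces the model and states the results. Section~2 contains the proofs.

\subsection{L\'evy insurance risk processes}

Let $X$ be a spectrally negative L\'evy process with non-monotone paths, with law $\p_x$ when $X_0=x$, and let $\p=\p_0$. We write $\psi$ for its Laplace exponent, $\Phi$ for the right inverse of $\psi$, and $\Pi$ for the L\'evy measure of the claims, a measure on $(0,\infty)$. The first passage times above and below $z$ are $\tau_z^+$ and $\tau_z^-$. The following facts can be found in \cite[Chapter 8]{K}.

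The scale function $W^{(\theta)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and has Laplace transform $1/(\psi-\theta)$. Put $W=W^{(0)}$ and $Z^{(\theta)}(x)=1+\theta\int_0^xW^{(\theta)}(z)\ud z$. The series $W^{(\theta)}=\sum_{k\ge0}\theta^kW^{*(k+1)}$ defines $W^{(\theta)}$ for complex $\theta$, and also when $\theta$ is a square matrix. We have $W(0)=1/c$ if $X$ has bounded variation and premium rate $c$, and $W(0)=0$ otherwise. In both cases $\Phi(p)/p\to W(0)$ as $p\to\infty$. For $p>0$, the function $\ee^{-\Phi(p)z}W^{(p)}(z)$ increases from $W(0)$ to $\Phi'(p)$ on $[0,\infty)$. Finally, for $p\ge0$ and $y,z\in[-a,0]$,
\begin{align}
\e_z\big[\ee^{-p\tau_0^+};\tau_0^+<\tau_{-a}^-\big]&=\frac{W^{(p)}(z+a)}{W^{(p)}(a)},\label{exit}\\
\int_0^\infty \ee^{-pt}\p_z(X_t\in\ud y,\,t<\tau_0^+\wedge\tau_{-a}^-)\ud t&=\Big[\frac{W^{(p)}(z+a)W^{(p)}(-y)}{W^{(p)}(a)}-W^{(p)}(z-y)\Big]\ud y.\label{resolvent}
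\end{align}

Let $\nn$ be the measure of the excursions of $X$ away from $0$. For unbounded variation, the local time is taken to be the occupation density. For bounded variation, $\nn$ is $c$ times the law under $\p$ of $X$ killed on returning to $0$. An excursion of length $\zeta$ is first positive, for a time $\zeta^+\ge0$, and then negative, for a time $\zeta^-\ge0$. For $\theta\geq0$ and $0<u<x$,
\begin{equation}\label{nfacts}
\nn\big[\ee^{-\theta\tau_x^+};\tau_x^+<\zeta\big]=\frac1{W^{(\theta)}(x)},\qquad
\nn\Big[\int_0^{\zeta^+\wedge\tau_x^+}\ee^{-\theta t}\ind_{\{X_t\in\ud u\}}\ud t\Big]=\frac{W^{(\theta)}(x-u)}{W^{(\theta)}(x)}\ud u .
\end{equation}
See \cite[Section 2.3]{LZ} for unbounded variation. For bounded variation, these are translates of \eqref{exit} and \eqref{resolvent} at $z=-a$.

\subsection{Parisian ruin with general implementation delays}

Let $\eta$ be a random variable with values in $(0,\infty)$, independent of $X$. Attach an independent copy $\eta_I$ to each maximal open time interval $I=(g_I,d_I)$ on which $X<0$. The time of Parisian ruin is
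\[
\tau=\inf\{g_I+\eta_I:\ g_I+\eta_I<d_I\}.
\]
We always assume that the delay is \emph{non-degenerate}, meaning that
\begin{equation}\label{A}
\int\nn(\zeta^->s)\,\p(\eta\in\ud s)<\infty .
\end{equation}
Otherwise infinitely many clocks ring immediately after a visit to $0$, so that such a visit is itself fatal. Since $\nn[1\wedge\zeta]<\infty$, condition \eqref{A} holds if $\p(\eta\le s)=O(s)$ as $s\downarrow0$. It always holds for bounded variation.

Fix $a\in(0,\infty]$, $b\in(0,\infty)$, a real $x\in[-a,b)$ and a bounded real Borel penalty $f$. Put
\[
T=\tau_b^+\wedge\tau_{-a}^-,\qquad F(\theta)=\e_x\big[\ee^{-\theta\tau}f(X_\tau);\tau<T\big].
\]
If $\eta$ is exponential with rate $q$ and $a<\infty$, the main theorem of \cite{BPPR} states that $F(\theta)=\int_{-a}^0f(y)F_y(\theta)\ud y$, where
\begin{gather}
F_y(\theta)=q\Big[\frac{g(\theta,q,x,a)}{g(\theta,q,b,a)}\,g(\theta,q,b,-y)-g(\theta,q,x,-y)\Big],\label{BPPR}\\
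g(\theta,q,x,y)=W^{(\theta)}(x+y)+q\int_0^yW^{(\theta)}(x+y-z)W^{(\theta+q)}(z)\ud z.\label{gdef}
\end{gather}

For general delays, we introduce measures on negative paths, killed at the time $\zeta$ at which they hit $0$. Let $\mm_x^\theta=-\p_x$ for $x<0$, let $\mm^\theta_0=0$, and for $x>0$ let
\[
\mm_x^\theta=W^{(\theta)}(x)\,\nn(\,\cdot\,;\zeta^+=0)+\int_0^xW^{(\theta)}(x-u)\int_{(u,\infty)}\p_{u-v}(\cdot)\,\Pi(\ud v)\,\ud u .
\]
Integrating also over an independent $\eta$, define
\begin{align*}
G_\theta(x)&=Z^{(\theta)}(x)+\mm_x^\theta\big[1-\ee^{-\theta\zeta}\ind_{\{\zeta\le\eta,\ \zeta<\tau_{-a}^-\}}\big],\\
K_\theta(x)&=\mm_x^\theta\big[\ee^{-\theta\eta}f(X_\eta);\ \eta<\zeta\wedge\tau_{-a}^-\big].
\end{align*}

\begin{proposition}\label{P1}
For $\theta\ge0$,
\[
\e\big[\ee^{-\theta\tau_b^+};\tau_b^+<\tau\wedge\tau_{-a}^-\big]=\frac1{G_\theta(b)},\qquad
F(\theta)=\frac{G_\theta(x)}{G_\theta(b)}K_\theta(b)-K_\theta(x).
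\]
\end{proposition}

This is only our starting point. Its proof follows Li and Zhou \cite{LZ}, who treat fixed delays, $f=1$ and unbounded variation.

\subsection{Main results}

We say that the delay is \emph{of class $(r,m)$}, where $r\ge0$, if
\[
\p(\eta>r+s)=\boldsymbol\alpha\,\ee^{-Qs}\mathbf e,\qquad s\ge0,
\]
for real vectors $\boldsymbol\alpha,\mathbf e$ and a real $m\times m$ matrix $Q$ whose eigenvalues $q_1,\dots,q_m$ have positive real parts. Class $(r,0)$ means that $\eta\le r$. Classes with $m\ge1$ are used only when $a<\infty$. Exponential delays are of class $(0,1)$, phase-type delays with $m$ phases are of class $(0,m)$, and fixed and mixed delays are of class $(r,0)$. For a delay of class $(r,m)$, put
\[
D(\theta)=G_\theta(b)\prod_{j=1}^mW^{(\theta+q_j)}(a),\qquad \beta=(b+ma)W(0),
\]
where $ma=0$ if $m=0$. We shall see that $D$ and $DF$ are entire, that $D(0)>0$, and that all zeros of $D$ lie in $\re\theta<0$.

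Any delay becomes of class $(h,0)$ when $\eta$ is replaced by $\eta\wedge h$, and this changes nothing before time $h$. In the formulae below, if the left-hand side jumps at $t$, it is to be read as the mean of its one-sided limits.

\begin{theorem}\label{T1}
Let $\eta$ be any non-degenerate delay and let $h>0$. Compute $D$ and $F$ for the delay $\eta\wedge h$. (If $\eta$ is of class $(r,m)$ with $r\le h$, one may use $\eta$ itself.) Let
\[
\varphi(s)=hs+\arg D(\ii s),\qquad s\in\R,
\]
with the continuous argument vanishing at $s=0$. Then $\varphi'\ge h/2$, so that $\varphi(s_k)=(k-\frac12)\pi$ has a unique solution $s_k$ for each integer $k$. For $0<t<h$,
\begin{equation}\label{trig}
\e_x\big[f(X_\tau);\tau\le t,\ \tau<T\big]=\frac{F(0)}2+\sum_{k=1}^\infty\frac{\im\big(\ee^{\ii s_kt}F(\ii s_k)\big)}{s_k\,\varphi'(s_k)} .
\end{equation}
\end{theorem}

Without the term $\arg D$, this would be an equally spaced quadrature of the Fourier inversion integral, which has an aliasing error \cite{AW}. Moving the nodes by the phase of $D$ removes that error exactly. Nodes and weights of this kind come from the sampling theory of de Branges \cite{dB} and Clark \cite{Cl}.

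The second expansion has exponents that do not depend on a horizon. For $\delta>0$ let
\begin{equation}\label{U}
U_\delta=\big\{\theta:\ \re\theta<0,\ |D(\theta)|<|D(-\theta)|\,\ee^{(2\beta+\delta)\re\theta}\big\}.
\end{equation}
This open set contains all zeros $\lambda$ of $D$. We write $\sum^{(\delta)}_\lambda$ for the limit, as $R\to\infty$, of the sum over the distinct zeros lying in those components of $U_\delta$ that meet $\{|\theta|<R\}$.

\begin{theorem}\label{T2}
Let $\eta$ be of class $(r,m)$ and let $t_0=2r+(b+ma)W(0)$. If $t>t_0$ and $0<\delta<t-t_0$, then the partial sums just described are finite, and
\begin{equation}\label{res}
\e_x\big[f(X_\tau);t<\tau<T\big]=-\sum\nolimits^{(\delta)}_\lambda\ \Res_{\theta=\lambda}\ \frac{\ee^{\theta t}F(\theta)}{\theta}.
\end{equation}
\end{theorem}

Grouping zeros by the components of a set on which $|D|$ is small is an idea from the theory of mean-periodic functions \cite{BT}. Residue series for delay equations are studied in \cite{VL}.

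The two standard models give the following formulae. The first part inverts \eqref{BPPR}.

\begin{corollary}\label{C}
\begin{enumerate}
\item Let $\eta$ be exponential with rate $q$, and let $a<\infty$. Then $D(\theta)=g(\theta,q,b,a)$. For $0<t<h$, the right-hand side of \eqref{trig}, with $F_y$ in place of $F$, is a density of $\p_x(X_\tau\in\ud y,\tau\le t,\tau<T)$ on $(-a,0]$. For $t>(a+b)W(0)+\delta$,
\begin{equation}\label{expres}
\p_x(X_\tau\in\ud y,\ t<\tau<T)=-q\sum\nolimits^{(\delta)}_\lambda\ \Res_{\theta=\lambda}\ \frac{\ee^{\theta t}g(\theta,q,x,a)\,g(\theta,q,b,-y)}{\theta\,g(\theta,q,b,a)}\ \ud y .
\end{equation}
For unbounded variation, this covers every $t>0$.
\item Let $\eta=r$ and $a=\infty$, and put $\Lambda^{(\theta)}(x,s)=\int_0^\infty W^{(\theta)}(x+z)\frac zs\p(X_s\in\ud z)$. Then $D(\theta)=\ee^{-\theta r}\Lambda^{(\theta)}(b,r)$, and for $t>2r+bW(0)+\delta$,
\[
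\p_x(t<\tau<\tau_b^+)=\sum\nolimits^{(\delta)}_\lambda\ \Res_{\theta=\lambda}\ \frac{\ee^{\theta(t-r)}\Lambda^{(\theta)}(x,r)}{\theta\,\Lambda^{(\theta)}(b,r)}\Big(Z^{(\theta)}(b)+\theta\int_0^r\Lambda^{(\theta)}(b,s)\ud s\Big).
\]
\end{enumerate}
\end{corollary}

One might hope that \eqref{res} holds for all $t>0$, or that it holds without grouping. Both statements are false, already for Cram\'er--Lundberg processes.

\begin{theorem}\label{T3}
Fix $b,c>0$. Each of the following occurs for some Cram\'er--Lundberg process with premium rate $c$ and some $x$.
\begin{itemize}
\item[(i)] Given $\eta=r$, $a=\infty$ and $f=1$, formula \eqref{res} fails for every $t<2r+b/c$.
\item[(ii)] Given $a<\infty$ and $t_1<(a+b)/c$, there are $q>0$ and $t>t_1$ such that \eqref{expres} fails for all small $\delta$.
\item[(iii)] Given $a<\infty$ and $q>0$, the individual residues in \eqref{expres} are unbounded, for every $t>0$ and every $y$ in an interval.
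\end{itemize}
\end{theorem}

It remains to express $G$ and $K$ through scale functions when there is a lower barrier. For fixed delays and $f=1$, Li and Zhou \cite[Section 3]{LZ} characterize them by Laplace transforms in the delay, and consider a general analytical expression unlikely. Our method provides a series. For $\re\theta\ge0$ and $s>0$, put
\[
u_1(s)=\mm_x^\theta\big[\ee^{-\theta(\zeta-s)};s<\zeta<\tau_{-a}^-\big],\qquad u_2(s)=\mm_x^\theta\big[f(X_s);s<\zeta\wedge\tau_{-a}^-\big].
\]
These functions do not depend on the delay law.

\begin{proposition}\label{P2}
Let $a<\infty$, $\re\theta\ge0$ and $f\in C^2[-a,0]$. Then
\begin{equation}\label{GKu}
G_\theta(x)=\frac{W^{(\theta)}(x+a)}{W^{(\theta)}(a)}+\e\big[\ee^{-\theta\eta}u_1(\eta)\big],\qquad K_\theta(x)=\e\big[\ee^{-\theta\eta}u_2(\eta)\big].
\end{equation}
The functions $u_j$ are right-continuous and locally of bounded variation. Given $\ell>0$, let $\phi(s)=\ell s+\arg W^{(\ii s)}(a)$ and define $\sigma_k$ by $\phi(\sigma_k)=(k-\frac12)\pi$. At each continuity point $s\in(0,\ell)$,
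\[
u_j(s)=\lim_{R\to\infty}\sum_{|\sigma_k|\le R}\frac{\ee^{\ii\sigma_ks}\,\widehat u_j(\ii\sigma_k)}{2\phi'(\sigma_k)},
\]
where
\begin{align*}
\widehat u_1(p)&=\frac1{p-\theta}\Big[\frac{g(\theta,p-\theta,x,a)}{W^{(p)}(a)}-\frac{W^{(\theta)}(x+a)}{W^{(\theta)}(a)}\Big],\\
\widehat u_2(p)&=\int_{-a}^0f(y)\Big[g(\theta,p-\theta,x,-y)-W^{(p)}(-y)\frac{g(\theta,p-\theta,x,a)}{W^{(p)}(a)}\Big]\ud y .
\end{align*}
\end{proposition}

\begin{rem}
The upper barrier is removed from \eqref{trig} by letting $b\to\infty$. For bounded variation no limit is needed, since a barrier $b>x+ct$ cannot be reached by time $t$.
\end{rem}

\begin{rem}
We do not claim that the series converge absolutely. Theorem~\ref{T3} shows that $t_0$ is optimal over all processes, for fixed and for exponential delays. We have not settled its optimality for the other classes with $m\ge1$, nor whether the term $2r$ can be reduced for unbounded variation.
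\end{rem}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $z>0$. An excursion with $0<\zeta^+<\zeta$ enters $(-\infty,0)$ by a jump. The compensation formula for jumps, which is valid under $\nn$ (see \cite{PPR}), and \eqref{nfacts} give, for any functional $\Psi\ge0$,
\[
W^{(\theta)}(z)\,\nn\big[\ee^{-\theta\zeta^+}\Psi(X_{\zeta^++\,\cdot});\ \zeta^+<\zeta\wedge\tau_z^+\big]=\mm_z^\theta[\Psi].
\]
Also by \eqref{nfacts},
\[
\nn\big[1-\ee^{-\theta\zeta^+}\ind_{\{\zeta^+<\tau_z^+\}}\big]=\nn\big[1-\ee^{-\theta(\zeta^+\wedge\tau_z^+)}\big]+\nn\big[\ee^{-\theta\tau_z^+};\tau_z^+<\zeta\big]=\frac{Z^{(\theta)}(z)}{W^{(\theta)}(z)}.
\]
Mark each excursion with its delay. Let $A$ be the set of finite excursions that stay in $[-a,z]$ and have $\zeta^-\le\eta$. Then $\nn(A^c)<\infty$ by \eqref{A}, and the last two displays give
\begin{equation}\label{Gn}
\nn\big[1-\ee^{-\theta\zeta}\ind_A\big]=G_\theta(z)/W^{(\theta)}(z).
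\end{equation}
The zero set of $X$ is Lebesgue-null. Decompose the path at its first excursion outside $A$, using the compensation formula for excursions, or a geometric series for bounded variation. This yields
\begin{equation}\label{from0}
\e\big[\ee^{-\theta\tau_z^+};\tau_z^+<\tau\wedge\tau_{-a}^-\big]=\frac1{G_\theta(z)},\qquad
\e\big[\ee^{-\theta\tau}f(X_\tau);\tau<\tau_z^+\wedge\tau_{-a}^-\big]=\frac{K_\theta(z)}{G_\theta(z)},
\end{equation}
which settles the case $x=0$. For $0<x<b$, no clock is running at $\tau_x^+$, so the strong Markov property gives
\[
\frac{K_\theta(b)}{G_\theta(b)}=\frac{K_\theta(x)}{G_\theta(x)}+\frac{F(\theta)}{G_\theta(x)}.
\]
For $x<0$, the assertion is the strong Markov property at $\tau_0^+$.
\end{proof}

Let $\cE(\gamma)$ be the set of entire functions $M$ of exponential type such that
\[
\limsup_{\xi\to+\infty}\xi^{-1}\log|M(-\xi)|\le\gamma.
\]
Call an entire function $D$ of exponential type \emph{admissible with rate $\beta$} if it is real on $\R$, $D(0)>0$, $\inf_{\re\theta\ge0}|D(\theta)|>0$, and $\xi^{-1}\log D(\xi)\to\beta$ as $\xi\to+\infty$. Necessarily $\beta\ge0$.

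We shall use the following Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Bo}. Let a function be analytic and of exponential type in a closed half-plane, bounded by $C$ on the boundary, and of exponential growth rate at most $\kappa$ along the normal ray. Then it is bounded by $C\ee^{\kappa\xi}$ at distance $\xi$ from the boundary. Hence, if $D$ is admissible, $M\in\cE(\gamma)$ and $|M|\le C|D|$ on $\ii\R$, then
\begin{equation}\label{PL}
|M(\theta)|\le C\,|D(-\theta)|\,\ee^{(\gamma-\beta)|\re\theta|},\qquad\re\theta\le0 .
\end{equation}

\begin{lemma}\label{L1}
For $\ell<\infty$, the quantity $\sup_{z\le\ell}|W^{(\theta)}(z)|$ is at most $C\ee^{C|\theta|}$ in the plane, and at most $\ee^{o(|\theta|)}$ in the sector $\re\theta\le-|\theta|/2$. If $a<\infty$ and $\re q\ge0$, then $|W^{(\theta+q)}(a)|\ge W(a)$ for $\re\theta\ge0$, and $\xi^{-1}\log|W^{(\xi+q)}(a)|\to aW(0)$ as $\xi\to+\infty$.
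\end{lemma}

\begin{proof}
The power series gives $|W^{(p)}(z)|\le W^{(|p|)}(z)\le\Phi'(|p|)\ee^{\Phi(|p|)z}$. By \eqref{nfacts}, $1/W^{(p)}(a)$ is the Laplace transform of a positive measure. So, for $\re p\ge0$,
\[
|W^{(p)}(a)|\ge W^{(\re p)}(a)\ge\max\big\{W(a),\,W(0)\ee^{\Phi(\re p)a}\big\}.
\]
This proves everything except the bound in the sector for bounded variation. In that case put $\overline\Pi(z)=\Pi(z,\infty)$. Comparing Laplace transforms shows that
\[
W^{(\theta)}(z)=c^{-1}\ee^{\theta z/c}+(k_\theta*\overline\Pi*W^{(\theta)})(z),\qquad k_\theta(\ud z)=c^{-1}\delta_0(\ud z)+\theta c^{-2}\ee^{\theta z/c}\ud z .
\]
In the sector, $k_\theta$ has total variation at most $3/c$. Choose $\omega>0$ with $\int_0^\infty\ee^{-\omega z}\overline\Pi(z)\ud z\le c/6$. The equation then gives $\sup_{z\le\ell}\ee^{-\omega z}|W^{(\theta)}(z)|\le2/c$.
\end{proof}

\begin{lemma}\label{L2}
If $\eta$ is of class $(r,m)$, then $D$ is admissible with rate $\beta=(b+ma)W(0)$. Moreover $D\in\cE(r)$ and $N:=DF\in\cE(2r)$.
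\end{lemma}

\begin{proof}
Since $W^{(\theta)}=W+\theta W*W^{(\theta)}$ and $W$ is increasing, we have, for complex $\theta$ and $z\le b$,
\begin{equation}\label{dom}
|\mm_z^\theta|\le\Big(1+|\theta|\int_0^b|W^{(\theta)}(u)|\ud u\Big)|\mm_z^0|.
\end{equation}
By the proof of Proposition~\ref{P1}, the measure $|\mm_z^0|$ integrates $1\wedge\zeta$, $\ind_{\{\eta<\zeta\}}$ and $\ind_{\{\tau_{-a}^-<\zeta\}}$.

Fix $\rho>r$. Put $\WW(z)=W^{(\theta I+Q)}(z)$, $\boldsymbol\alpha'=\boldsymbol\alpha\ee^{-Q(\rho-r)}$ and $B=\{\rho<\zeta\wedge\tau_{-a}^-\}$. Apply the Markov property at time $\rho$, followed by \eqref{exit} and \eqref{resolvent}. These identities hold for the matrix $p=\theta I+Q$ by the holomorphic functional calculus. For $\theta\ge0$ and $z\in\{x,b\}$ we obtain
\[
G_\theta(z)=G^0_z-\mathbf v_z\WW(a)^{-1}\mathbf e,\qquad K_\theta(z)=K^0_z-\mathbf v_z\WW(a)^{-1}\mathbf u,
\]
where
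\begin{align*}
\mathbf v_z&=\ee^{-\theta\rho}\,\mm_z^\theta\big[\boldsymbol\alpha'\WW(X_\rho+a);B\big],\qquad
\mathbf u=-\int_{-a}^0f(y)\WW(-y)Q\mathbf e\,\ud y,\\
G_z^0&=Z^{(\theta)}(z)+\mm_z^\theta\big[1-\ee^{-\theta\zeta}\ind_{\{\zeta\le\eta\wedge\rho,\ \zeta<\tau_{-a}^-\}}\big],\\
K_z^0&=\mm_z^\theta\big[\ee^{-\theta\eta}f(X_\eta);\eta\le\rho,\ \eta<\zeta\wedge\tau_{-a}^-\big]
-\ee^{-\theta\rho}\,\mm_z^\theta\Big[\int_{-a}^0f(y)\boldsymbol\alpha'\WW(X_\rho-y)Q\mathbf e\,\ud y;B\Big].
\end{align*}
The matrix terms are absent if $m=0$. The same row $\mathbf v_z$ occurs in $G$ and in $K$, and $\det\WW(a)=\prod_jW^{(\theta+q_j)}(a)$. Proposition~\ref{P1} and the Schur complement formula therefore give
\[
D=\det\begin{pmatrix}\WW(a)&\mathbf e\\ \mathbf v_b&G^0_b\end{pmatrix},\qquad
N=\det\begin{pmatrix}\WW(a)&\mathbf e&\mathbf u\\ \mathbf v_x&G_x^0&K_x^0\\ \mathbf v_b&G_b^0&K_b^0\end{pmatrix}.
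\]
By Lemma~\ref{L1} and Cauchy's formula, the entries of $\WW(z)$ lie in $\cE(0)$, with bounds uniform in $z\le a$. So the first $m$ rows have entries in $\cE(0)$. The other rows have entries in $\cE(\rho)$, by \eqref{dom} and the bound $|1-\ee^{-\theta\zeta}|\le|\theta|\zeta\max\{1,\ee^{-\rho\re\theta}\}$ for $\zeta\le\rho$. Letting $\rho\downarrow r$, we get $D\in\cE(r)$ and $N\in\cE(2r)$.

By Proposition~\ref{P1} and analytic continuation, $|G_\theta(b)|\ge1$ for $\re\theta\ge0$. The same proposition and \eqref{Gn} give
\[
\ee^{\Phi(\xi)b}\le G_\xi(b)\le C(1+\xi)W^{(\xi)}(b),\qquad\xi\ge0.
\]
Admissibility now follows from Lemma~\ref{L1}, since the non-real $q_j$ come in conjugate pairs.
\end{proof}

The next two lemmas carry out the inversions.

\begin{lemma}\label{L3}
Let $h>0$, let $D\in\cE(h)$ be admissible, and define $\varphi$ and $s_k$ as in Theorem~\ref{T1}. Then $\varphi'\ge h/2$. Suppose that $u$ has an absolutely convergent Laplace transform $\widehat u(\theta)=M(\theta)/(\theta D(\theta))$ in $\re\theta>0$, where $M\in\cE(2h)$, and that $\widehat u(\theta)\to0$ as $\theta\to\infty$ in $\re\theta\ge0$. If $u$ has bounded variation near $t\in(0,h)$, then
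\[
\frac{u(t-)+u(t+)}2=\frac{M(0)}{2D(0)}+\lim_{R\to\infty}\sum_{|s_k|\le R}\frac{\ee^{\ii s_kt}\,\widehat u(\ii s_k)}{2\varphi'(s_k)}.
\]
\end{lemma}

\begin{proof}
Let $\Theta(\theta)=\ee^{-2h\theta}D(-\theta)/D(\theta)$, so that $\Theta(\ii s)=\ee^{-2\ii\varphi(s)}$. By \eqref{PL} applied to $D$ itself, $|\Theta(\theta)|\le\ee^{-h\re\theta}$ for $\re\theta\ge0$. Taking the normal derivative of $\log|\Theta|$ on the axis gives $2\varphi'\ge h$.

The entire function $E(\theta)=D(\theta)+\ee^{-2h\theta}D(-\theta)$ has no zeros in $\re\theta>0$, and $E(-\theta)=\ee^{2h\theta}E(\theta)$. Its zeros are thus exactly the points $\ii s_k$. At $\ii s_k$, the function $1/(1+\Theta)$ has a simple pole with residue $w_k=1/(2\varphi'(s_k))$. The terms in the assertion are therefore the residues of
\[
J(\theta)=\frac{\ee^{\theta t}M(\theta)}{\theta E(\theta)}=\frac{\ee^{\theta t}\,\widehat u(\theta)}{1+\Theta(\theta)}=\frac{\ee^{\theta t}\,v(\theta)}{1+\Theta(-\theta)},\qquad v(\theta)=\frac{\ee^{2h\theta}M(\theta)}{\theta D(-\theta)} .
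\]
The function $\theta v(\theta)/(\theta-1)$ tends to $0$ along $\ii\R$, and is bounded in $\re\theta\le0$ by the Phragm\'en--Lindel\"of theorem. By Poisson's formula, $v\to0$ at infinity in $\re\theta\le0$.

Integrate $J$ around the rectangle $|\re\theta|\le1$, $|\im\theta|\le R$. By Jordan's lemma, closing to the left, the left side contributes $o(1)$. In $\re\theta\ge1$ we have
\[
|J(\theta)-\ee^{\theta t}\widehat u(\theta)|\le C|\widehat u(\theta)|\,\ee^{-(h-t)\re\theta}.
\]
By Jordan's lemma, closing to the right, we may replace $J$ by $\ee^{\theta t}\widehat u$ on the right side. By the Laplace inversion theorem, this side contributes $\pi\ii\,(u(t-)+u(t+))+o(1)$.

To treat the horizontal sides, note that $P=1/(1+\Theta)-1/2$ has positive real part in $\re\theta>0$ and is bounded on $\re\theta=1$. By the Herglotz representation, an analytic function with positive real part in the unit disc has area integral of its modulus at most a constant times its modulus at $0$. Map the half-plane to the disc, sending $1+\ii n$ to $0$. This gives, uniformly in $n$,
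\[
\int_n^{n+1}\!\!\int_0^1\frac{\ud\xi\,\ud s}{|1+\Theta(\xi+\ii s)|}\le C .
\]
Choose a height $R_n\in[n,n+1]$ at which the inner integral is at most $C$. Since $\widehat u$ and $v$ tend to $0$, the horizontal sides contribute $o(1)$ for $R=R_n$. This proves the formula along $(R_n)$. Finally, the Herglotz representation also gives
\[
\sum_{|s_k-n|\le1}w_k\le2\re P(1+\ii n)\le C.
\]
As $\widehat u(\ii s)\to0$, the limit holds over all $R$.
\end{proof}

\begin{lemma}\label{L4}
Let $D$ be admissible with rate $\beta$, let $\delta>0$, and define $U_\delta$ by \eqref{U}. Let $N\in\cE(\gamma)$ with $\gamma\ge0$, and suppose that $F=N/D$ is the Laplace transform of a finite signed measure $\mu$ on $[0,\infty)$. Then the partial sums of $\sum^{(\delta)}$ are finite, and for $t>\beta+\gamma+\delta$,
\[
\mu((t,\infty))+\tfrac12\mu(\{t\})=-\sum\nolimits^{(\delta)}_\lambda\ \Res_{\theta=\lambda}\ \frac{\ee^{\theta t}F(\theta)}\theta .
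\]
\end{lemma}

\begin{proof}
Write $\theta=-\xi+\ii s$ with $\xi\ge0$. For a zero $\lambda$ of $D$, put
\[
\xi_\lambda=-\re\lambda>0,\qquad\Gamma_\lambda(\theta)=\log\Big|\frac{\theta+\overline\lambda}{\theta-\lambda}\Big|\ge0 .
\]
Except in sums of residues, zeros are counted with multiplicity.

\emph{Step 1: the zeros.} Since $1/D$ is bounded in the right half-plane, $\log|D(\ii s)|/(1+s^2)$ is integrable. Thus $s\mapsto D(\ii s)$ belongs to the Cartwright class. Let $\beta'=\limsup_{\xi\to\infty}\xi^{-1}\log|D(-\xi)|$ and $d=(\beta+\beta')/2\pi$. The Cartwright--Levinson theorem and the Nevanlinna representations in the two half-planes \cite[Lectures 16, 17]{Le} give
\begin{gather*}
\sum_\lambda\frac{\xi_\lambda}{|\lambda|^2}<\infty,\qquad\#\{\lambda:|\lambda|\le R,\ \im\lambda>0\}=dR+o(R),\\
\log\Big|\frac{D(-\theta)}{D(\theta)}\Big|=(\beta-\beta')\xi+\sum_\lambda\Gamma_\lambda(\theta).
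\end{gather*}
Therefore $U_\delta=\{V>0\}$, where
\[
V=\log\Big|\frac{D(-\theta)}{D(\theta)}\Big|-(2\beta+\delta)\xi=\sum_\lambda\Gamma_\lambda-\kappa\xi,\qquad\kappa=2\pi d+\delta .
\]
The function $V$ is superharmonic for $\xi>0$. It is smooth near the imaginary axis and vanishes on it.

By dominated convergence, $\sum_\lambda\xi_\lambda/(R^2+|\lambda|^2)\to0$ as $R\to\infty$. Both $\Gamma_\lambda/\xi$ and $|\nabla\Gamma_\lambda|$ are at most $2\xi_\lambda/|\theta-\lambda|^2$. Hence, for each fixed $\epsilon>0$,
\begin{gather}
\sum_{\lambda:\,|\theta-\lambda|\ge\epsilon R}\big(\Gamma_\lambda(\theta)/\xi+|\nabla\Gamma_\lambda(\theta)|\big)\to0\quad\text{uniformly in }|\theta|\le3R,\label{far}\\
\#\{\lambda:|\lambda|\le4R,\ \xi_\lambda\ge\epsilon R\}=o(R).\label{few}
\end{gather}
By \eqref{few} and symmetry, the total number of zeros in $|\lambda|\le R$ is $2dR+o(R)$.

\emph{Step 2: the components are small.} Fix $\alpha\in(0,1)$. We claim that, for large $R$, no path in $U_\delta$ crosses the half-annulus
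\[
A_R=\{\xi>0,\ R\le|\theta|\le(1+\alpha)R\}.
\]
Suppose that a path $\mathcal C\subset A_R\cap U_\delta$ does. Put $\ell=\alpha R/2$ and $w=\alpha'R$, where $0<\alpha'<\alpha/8$ is so small that
\begin{equation}\label{choice}
\kappa(\alpha/2-4\alpha')>2\pi d(\alpha/2+2\alpha').
\end{equation}

We first show that $\mathcal C\subset\{\xi<w\}$. If a point $\theta_0\in\mathcal C$ has $\xi\ge w$, then for each $\varrho\in(0,w/4)$ there is a point of $\mathcal C$ at distance $\varrho$ from $\theta_0$. At that point $\sum\Gamma_\lambda>3\kappa w/4$. By \eqref{far}, uniformly in $\varrho$,
\[
\frac{3\kappa w}4\le o(R)+\sum_{|\lambda-\theta_0|<w/2}\log\frac{5R}{\big|\varrho-|\lambda-\theta_0|\big|}.
\]
By \eqref{few}, the sum has $o(R)$ terms. The average of each term over $\varrho$ is bounded by a constant depending only on $\alpha'$. This is impossible for large $R$.

By symmetry we may now assume that $\mathcal C$ lies in $s>0$. It then crosses the rectangle $S=\{0<\xi<w,\ R<s<R+\ell\}$ from bottom to top. Consider the harmonic function
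\[
H(\theta)=2\kappa w\sin(\xi/w)\big(\ee^{(R-s)/w}+\ee^{(s-R-\ell)/w}\big).
\]
It is positive in $S$, and at least $\kappa\xi$ on the top and bottom sides. So $V+H\ge0$ on those two sides, on the axis, and on $\mathcal C$. By the minimum principle, every component of $\{V+H<0\}\cap S$ must approach the side $\xi=w$. Such a component cannot cross $\mathcal C$, so $V+H\ge0$ near the axis. Thus $\partial_\xi(V+H)\ge0$ at $\xi=0$, and integration in $s$ gives
\[
\kappa(\ell-4w)\le\int_R^{R+\ell}\sum_\lambda\frac{2\xi_\lambda}{|\ii s-\lambda|^2}\,\ud s .
\]
Each zero contributes at most $2\pi$ to the right-hand side. At most $d(\ell+2w)+o(R)$ zeros lie within distance $w$ of the segment of integration, and the others contribute $o(R)$ by \eqref{far}. This contradicts \eqref{choice} and proves the claim.

Consequently, for large $R$, the components of $U_\delta$ that meet the half-disc $\Delta_R=\{\xi>0,|\theta|<R\}$ lie in $|\theta|<(1+\alpha)R$. By the maximum principle each of them contains a zero, so there are finitely many. Let $\Omega_R$ be their union.

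\emph{Step 3: summation.} Put
\[
J(\theta)=\ee^{\theta t}\,\frac{F(0)-F(\theta)}\theta,\qquad\chi=\min\{1,\max\{V,0\}\},\qquad\varepsilon=t-\beta-\gamma-\delta>0 .
\]
The function $\chi$ is locally Lipschitz, equals $1$ near the zeros of $D$, and vanishes outside $U_\delta$. By \eqref{PL} applied to $N$,
\begin{equation}\label{Jbound}
|J(\theta)|\le C\ee^{-\varepsilon\xi}/|\theta|\qquad\text{wherever }V\le1 .
\end{equation}
The Cauchy--Pompeiu formula for $\chi\ind_{\Omega_R}$ and Stokes' formula for $(1-\chi)J$ give
\[
\sum_{\lambda\in\Omega_R}\Res_{\theta=\lambda}J=-\frac1\pi\iint_{\Omega_R}J\,\overline\partial\chi,\qquad
\frac1{2\pi\ii}\oint_{\partial\Delta_R}(1-\chi)J\,\ud\theta=-\frac1\pi\iint_{\Delta_R}J\,\overline\partial\chi .
\]
By \eqref{Jbound}, the semicircle contributes $O(1/R)$ to the contour integral. On the axis $\chi=0$, and Fubini's theorem gives
\[
\frac1{2\pi}\int_{-R}^RJ(\ii s)\,\ud s=\int\mu(\ud v)\,\frac1\pi\int_{R(t-v)}^{Rt}\frac{\sin z}z\,\ud z\ \longrightarrow\ \mu((t,\infty))+\tfrac12\mu(\{t\}).
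\]
By Step 2 and \eqref{Jbound}, the two area integrals differ by at most
\begin{equation}\label{err}
\frac CR\iint_{A_R}\ee^{-\varepsilon\xi}\Big(\kappa+\sum_\lambda|\nabla\Gamma_\lambda|\Big).
\end{equation}
We have $\iint_{A_R}\ee^{-\varepsilon\xi}\le\pi\alpha R/\varepsilon$. By \eqref{far}, the term $\kappa$ and the zeros with $|\lambda|\notin[(1-\alpha)R,(1+2\alpha)R]$ contribute at most $C\alpha+o(1)$ to \eqref{err}. There remain $6d\alpha R+o(R)$ zeros. For each of them, $|\nabla\Gamma_\lambda|=2\xi_\lambda/(|\theta-\lambda||\theta+\overline\lambda|)$, and the Cauchy--Schwarz inequality in $s$ gives
\[
\iint_{\xi>0}\ee^{-\varepsilon\xi}|\nabla\Gamma_\lambda|\le\int_0^\infty\frac{2\pi\xi_\lambda\,\ee^{-\varepsilon\xi}}{|\xi^2-\xi_\lambda^2|^{1/2}}\,\ud\xi\le\frac C\varepsilon+C\xi_\lambda\ee^{-\varepsilon\xi_\lambda/2}\le\frac{C'}\varepsilon .
\]
Here we split the integral at $|\xi-\xi_\lambda|=\xi_\lambda/2$. So \eqref{err} is at most $C\alpha+o(1)$, with $C$ independent of $\alpha$. Let $R\to\infty$ and then $\alpha\downarrow0$. The residues of $J$ are those of $-\ee^{\theta t}F/\theta$ at the zeros of $D$, and the lemma follows.
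\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
The delay $\eta\wedge h$ satisfies \eqref{A}, and its clocks ring before time $h$ exactly when those of $\eta$ do. In both theorems we may thus assume that $\eta$ is of class $(r,m)$, with $r\le h$ in Theorem~\ref{T1}. By Lemma~\ref{L2}, the measure $\mu(\ud t)=\e_x[f(X_\tau);\tau\in\ud t,\tau<T]$ has Laplace transform $N/D$, where $D\in\cE(r)$ is admissible and $N\in\cE(2r)$.

Apply Lemma~\ref{L3} with $u(t)=\mu([0,t])$ and $M=N$. Since $s_{1-k}=-s_k$, the terms with indices $k$ and $1-k$ are conjugate. Adding them gives \eqref{trig}. Lemma~\ref{L4} with $\gamma=2r$ gives \eqref{res}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For exponential delays, $\p(\tau>t\,|\,X)=\exp(-q\int_0^t\ind_{\{X_s<0\}}\ud s)$. In particular $\tau$ has no finite atoms. By the occupation time identity of \cite{LoRZ} (see also \cite[Proposition 2.1]{LZ}), the first expectation in \eqref{from0} equals $W^{(\theta+q)}(a)/g(\theta,q,z,a)$. Together with \eqref{exit} for $z\le0$, this gives
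\begin{equation}\label{Gexp}
G_\theta(z)=g(\theta,q,z,a)/W^{(\theta+q)}(a),\qquad z\ge-a.
\end{equation}
Hence $D(\theta)=g(\theta,q,b,a)$. By Lemma~\ref{L1}, $DF_y\in\cE(0)$.

The function $F_y(\theta)$ is left-continuous in $y\in(-a,0]$, so it is the limit of $F(\theta)$ for $f=n\ind_{(y-1/n,\,y]}$. By the continuity theorem, it is the Laplace transform of a finite positive measure $\mu_y$. By uniqueness of transforms, $\mu_y(\ud t)\ud y$ is the law of $(\tau,X_\tau)$ on $\{\tau<T\}$. Lemmas~\ref{L3} and~\ref{L4} apply to each $\mu_y$. The last term of \eqref{BPPR} is entire and has no residues, which proves the first part.

For the second part, let $\widetilde Z(x)=Z^{(\theta)}(x)+\theta\int_0^r\Lambda^{(\theta)}(x,s)\ud s$. It is proved in \cite{LPS} (see also \cite[Section 2.2]{LZ}) that $\e[\ee^{-\theta\tau_b^+};\tau_b^+<\tau]=\ee^{\theta r}/\Lambda^{(\theta)}(b,r)$ and that, for $f=1$,
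\[
F(\theta)=\ee^{-\theta r}\Big[\widetilde Z(x)-\frac{\Lambda^{(\theta)}(x,r)}{\Lambda^{(\theta)}(b,r)}\widetilde Z(b)\Big].
\]
Both $\Lambda^{(\theta)}$ and $\widetilde Z$ are entire in $\theta$, because $|W^{(\theta)}|\le W^{(|\theta|)}$. Now apply Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The formula for $K$ in \eqref{GKu} is its definition. By the definition of $G$, the difference $G_\theta(x)-\e[\ee^{-\theta\eta}u_1(\eta)]$ does not depend on the delay law. Letting $q\downarrow0$ in \eqref{Gexp} identifies it.

By \eqref{dom}, $|u_j(s)|\le C|\mm_x^0|(s<\zeta\wedge\tau_{-a}^-)$. This bound is integrable at $0$ and decays exponentially. So the Laplace transforms of the $u_j$ vanish at infinity in $\re p\ge0$. To compute them, take $\eta$ exponential with rate $q=p-\theta$ in \eqref{GKu}. Then $G$ is given by \eqref{Gexp}, and
\[
K_\theta(x)=q\int_{-a}^0f(y)\big[g(\theta,q,x,-y)-W^{(\theta+q)}(-y)G_\theta(x)\big]\ud y.
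\]
The last formula follows from \eqref{from0} and \eqref{BPPR} if $x>0$, and from \eqref{resolvent} if $x\le0$. By analytic continuation, the transforms are the stated $\widehat u_j$.

Both functions are right-continuous, and $u_1$ is clearly of locally bounded variation. For $u_2$, extend $f$ to a compactly supported $C^2$ function, put $S=\zeta\wedge\tau_{-a}^-$, and write
\[
f(X_s)\ind_{\{s<S\}}=f(X_{s\wedge S})-f(X_S)\ind_{\{S\le s\}}.
\]
Fix $s_0>0$ and integrate over $\{S>s_0\}$, which has finite measure. For $s\ge s_0$, the first term gives a Lipschitz function by Dynkin's formula, and the second a function of bounded variation. By Lemma~\ref{L1}, we may now apply Lemma~\ref{L3} with $h=\ell$, $D(p)=W^{(p)}(a)$ and $M(p)=pD(p)\widehat u_j(p)\in\cE(0)$. Here $M(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By a change of time scale, we may take $c=1$.

(i) Let claims of a fixed size greater than $b+r$ arrive at rate $1$. Any claim before $\tau_b^+$ leads to ruin before $\tau_b^+$. Hence $D(\theta)=\ee^{(\theta+1)b}$ by Proposition~\ref{P1}, and the sum in \eqref{res} is empty. Start from $x=-r$. With positive probability, the first claim arrives just before time $r+b$, and ruin follows $r$ time units later. So $\p_x(t<\tau<T)>0$ for every $t<2r+b$.

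In the other two examples we put $L=a+b$ and $x=-a$. Then \eqref{BPPR} reduces to $F_y=q\,g(\theta,q,b,-y)/D(\theta)$ for $y>-a$.

(ii) Take $n\ge4$ so large that $z=L/(n+\frac12)<a$ and $t=(n-\frac32)z>t_1$. Let claims of size $jz$ arrive at rate $\nu_j$, for $1\le j\le n$. Put $P(w)=\sum_j\nu_jw^j$, $p=\theta+P(1)$ and $\omega=\ee^{-pz}$. Expanding $1/(\psi-\theta)$ in a geometric series gives
\[
W^{(\theta)}(\ell)=\ee^{p\ell}\sum_{0\le j\le\ell/z}\omega^j\,[w^j]\,\ee^{-(\ell-jz)P(w)},
\]
where $[w^j]$ extracts a coefficient. By \eqref{gdef}, for $nz<\ell\le L$,
\[
g(\theta,q,b,\ell-b)=\ee^{p\ell}\sum_{j=0}^nC_j(\ell)\,\omega^j .
\]
The $C_j(\ell)$ do not depend on $\theta$. They are jointly continuous in $(\ell,q,\nu)$ and smooth in $(q,\nu)$. For $q=0$ they equal $[w^j]\ee^{-(\ell-jz)P(w)}$.

Let $v(w)$ be the power series solving $v=w(1-v)^{z/L}$, and take $\nu_j=-L^{-1}[w^j]\log(1-v(w))$. For $q=0$ and $1\le j\le n$, Lagrange inversion gives
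\[
\nu_j=\frac1{jL}[v^{j-1}](1-v)^{jz/L-1}>0,\qquad C_j(\ell)=-\frac{\ell-jz}{jL}[v^{j-1}](1-v)^{\ell/L-1}.
\]
Thus $C_j(L)=0$ for $2\le j\le n$. On the other hand, $C_0(L)>0$, $C_1(L)\neq0$, and $C_n(\ell)\ne0$ for $\ell\in I=[L-z/4,L-z/8]$. The Jacobian of $(C_j(L))_{j\ge2}$ with respect to $(\nu_j)_{j\ge2}$ is triangular, with diagonal entries $-(L-jz)\ne0$. By the implicit function theorem, all these properties hold for some $q>0$ and slightly modified positive rates.

For these parameters, $D=\ee^{pL}\widetilde D$ with $\widetilde D=C_0(L)+C_1(L)\omega$. Let $y=b-\ell$ with $\ell\in I$. Division of polynomials in $\omega$ gives
\[
F_y=\frac{A\,\ee^{-p(L-\ell)}}{\widetilde D}+\ee^{-p(L-\ell)}B(\omega),
\]
where $A$ is a constant and $B$ is a polynomial of degree exactly $n-1$. Write correspondingly $\mu_y=\mu'+\mu''$. The signed measure $\mu''$ is carried by the points $L-\ell+jz$, $0\le j\le n-1$. Only the last of these exceeds $t$, so $\mu''((t,\infty))\ne0$.

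The function $\widetilde D$ is admissible with rate $0$, since it has no zeros in $\re\theta\ge0$ and $C_0(L)>0$. It defines the same sets $U_\delta$ as $D$. Apply Lemma~\ref{L4} to $\mu'$, with $\gamma=z$ and $\delta<z$. It shows that the series in \eqref{expres} converges to the tail of $\mu'$ at $t$, which differs from the tail of $\mu_y$.

(iii) Choose claim sizes with $\max\{b,L/2\}<z_1<z_2<L$, such that $z_1/z_2$ is irrational and $(2k+1)z_1/z_2$ is within $k^{-4}$ of an even integer for infinitely many $k$. Such ratios are dense, by Baire's theorem. Let the rates be $\nu_1,\nu_2$, and put $p=\theta+\nu_1+\nu_2$. For $0\le\ell\le L$,
\[
W^{(\theta)}(\ell)=\ee^{p\ell}\Big(1-\sum_{j=1}^2\nu_j(\ell-z_j)^+\ee^{-pz_j}\Big).
\]
Since $2z_1>L$, formula \eqref{gdef} gives $D=\ee^{pL+qa}E(p)$, where $E(p)=1-\sum_j\nu_jB_j\ee^{-pz_j}$ and the constants $B_j>0$ do not depend on the rates. Choose the rates so that
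\[
E(p)=1-\frac{z_2\ee^{-pz_1}+z_1\ee^{-pz_2}}{z_2-z_1}.
\]
For $y\in(b-z_1,0]$ we have $F_y=q\ee^{-(p+q)(y+a)}/E(p)$.

Let $p_k=\ii(2k+1)\pi/z_2$. For infinitely many $k$, we have $\ee^{-p_kz_1}=\ee^{\ii\vartheta}$ with $0<|\vartheta|\le\pi k^{-4}$. For such $k$ and small complex $v$,
\[
E(p_k+v)=\frac{z_1z_2}2v^2-\frac{\ii z_2}{z_2-z_1}\vartheta+O\big(|v|^3+|v\vartheta|+\vartheta^2\big).
\]
By Rouch\'e's theorem, $E$ has two simple zeros with $|v|$ of order $|\vartheta|^{1/2}$, and $|E'|$ is of the same order there. The corresponding values of $\theta$ have bounded real part and modulus of order $k$. The residues of $\ee^{\theta t}F_y/\theta$ at these points are therefore of order $k^{-1}|\vartheta|^{-1/2}\ge k/\sqrt\pi$, and so they are unbounded.
\end{proof}

\end{document}
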